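\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=22.5cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N_+}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\malt}{{\lambda^*}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lik}{Lik}
\DeclareMathOperator{\re}{Re}

\title{Efficient Inference in Preferential Attachment Trees\\ from a Single Snapshot}
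\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preferential attachment tree is often observed only once, without the order in which its nodes arrived. For a parametric attachment function $f$, sublinear or affine, we show that the unlabelled rooted tree is a locally asymptotically normal experiment with nonsingular information. Its maximum likelihood estimator is strongly consistent, asymptotically normal and efficient. No spectral condition is needed. We also construct an explicit asymptotically normal estimator from counts of small subtrees. Finally, we show that the pseudo maximum likelihood estimator of Gao and van der Vaart is asymptotically normal when $f(k)/k$ decreases to zero, but can fail to be $\sqrt n$-consistent within their model.
\end{abstract}

\section{Introduction and Notation}

A preferential attachment (PA) tree grows from a root, one node at a time. The \emph{degree} of a node is one plus its number of children; in particular the root carries a loose edge. Each new node becomes the child of an existing node, and a node of degree $k$ is chosen with probability proportional to $f(k)$. We wish to estimate the \emph{PA function} $f$ within a parametric family, such as $f(k)=(k+\alpha)^\beta$.

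The main theorem of \citet{GV21}, their Theorem~5.1, states that the maximum likelihood estimator is asymptotically normal when the whole history of the tree is observed. Often only the final \emph{snapshot} is available. For this case they propose a pseudo maximum likelihood estimator and prove it consistent. They obtain its asymptotic normality assuming a central limit theorem for the degree counts, which they verify for eventually constant $f$ under an eigenvalue condition. They expect both conditions to hold quite generally for sublinear $f$.

Snapshot inference is well understood in affine families, where the normalizing constants in the likelihood are deterministic; see \citet{GV17}, and \citet{WWDR} for a directed model. The degree counts are then asymptotically normal \citep{Mori,RS}. For nonlinear $f$, \citet{GVCH} give a consistent nonparametric estimator, and \citet{PSS} and \citet{CSY} give computational methods. The fluctuation theory of urns \citep{Janson} and of general branching processes \citep{IKM,BC} shows where the difficulty lies. Roots of the Malthusian equation with real part above half the Malthusian parameter produce oscillations of larger order than $\sqrt n$.

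We remove the history from the theorem of Gao and van der Vaart without adding a hypothesis. Theorem~\ref{thm:main} shows that the maximizer $\hat\theta_n$ of the likelihood of the snapshot satisfies
\[
\sqrt n(\hat\theta_n-\theta_0)\weak N(0,J_0^{-1}),
\]
where $J_0$ is always nonsingular, and that no estimator based on the snapshot is asymptotically better. It also determines exactly when losing the history loses information. We know of no earlier efficiency result for a nonlinear PA snapshot, nor of a $\sqrt n$-consistent snapshot estimator for the whole model.

The proof has two ingredients. The first is a family of linear combinations of subtree counts that do not oscillate, whatever the roots of the Malthusian equation, and that identify $f$. The second is a monotonicity argument showing that the complete-data score is asymptotically normal \emph{given} the snapshot. We use the branching process embedding as in \citet{RTV} and \citet{GV21}. Writing the observed score as a conditional expectation is classical \citep{Louis}, and preservation of local asymptotic normality under loss of information was studied by \citet{LY}. Our control of the likelihood by a Sobolev inequality follows the method of \citet{IH}.

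We also answer the question about the pseudo maximum likelihood estimator. It is asymptotically normal if $f(k)/k$ decreases to zero, but for a bounded $f$ with a single jump it can miss the rate $\sqrt n$.

\subsection{Outline of the paper}
Section~\ref{sec:mle} defines the estimator and Section~\ref{sec:cont} describes the continuous-time model. Section~\ref{sec:cons} treats consistency, the rate of convergence and the explicit estimator. Section~\ref{sec:an} contains the main theorem, and Section~\ref{sec:pseudo} the results on the pseudo maximum likelihood estimator. All proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}
Rooted trees are considered up to isomorphism, so they carry neither labels nor an order among siblings. The snapshot $G_n$ is the rooted tree with $n$ nodes, and $\cF_n$ is the $\sigma$-field of its history. Let $N_k(n)$ be its number of nodes of degree $k$, and $N_{>k}=\sum_{j>k}N_j$. Write $\ip wN=\sum_kw(k)N_k$ and $S_w(n)=\ip w{N(n)}$. The size of a tree $U$ is $|U|$, and $\bullet$ is the tree with one node. The \emph{fringe tree} $G_n^v$ consists of $v$ and its descendants. For a function $\varphi$ on rooted trees put $Z_n^\varphi=\sum_{v\in G_n}\varphi(G_n^v)$. Dots denote derivatives in $\theta$, and $c,C$ are positive constants that may change from line to line. Unless indicated otherwise, $f=f_{\theta_0}$ and probabilities are computed under the true parameter $\theta_0$.

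\subsection{Model}
We assume the following throughout.
\begin{enumerate}
\item[(A1)] The set $\Theta\subset\R^d$ is compact. The functions $f_\theta:\N\to(0,\infty)$ are nondecreasing, are pointwise continuous in $\theta$, and satisfy $f_\theta(k)\le Ck$.
\item[(A2)] Either $f(k)=o(k)$, or $f(k)=k+\alpha$ with $\alpha>-1$.
\item[(A3)] The intersection $\Theta_0$ of $\Theta$ with some closed ball centred at $\theta_0$ is convex and has nonempty interior. On $\Theta_0$ the maps $\theta\mapsto f_\theta(k)$ are twice continuously differentiable, and for some $\gamma>0$
\[
|\dot f_\theta(k)|+|\ddot f_\theta(k)|\le Cf_\theta(k)\log^\gamma(k+1).
\]
\item[(A4)] No $f_\theta$ with $\theta\ne\theta_0$, and no $x^T\dot f$ with $x\neq0$, is a multiple of $f$.
\end{enumerate}
These conditions hold in the setting of Theorem~5.1 of \citet{GV21}; the second half of (A4) says that their information matrix is invertible. In addition we allow any $f(k)=o(k)$, and allow $\theta_0$ to be on the boundary.

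\section{Construction of the Snapshot Maximum Likelihood Estimator}
\label{sec:mle}

The logarithm of the probability of a given history is
\begin{equation}\label{eq:ll}
\ell_n(\theta)=\sum_kN_{>k}(n)\log f_\theta(k)-\sum_{j<n}\log S_{f_\theta}(j).
\end{equation}
The snapshot likelihood $\Lik_n(\theta)$ is the sum of $e^{\ell_n(\theta)}$ over all histories that produce $G_n$. The \emph{snapshot maximum likelihood estimator} $\hat\theta_n$ is any measurable maximizer of $\Lik_n$ over $\Theta$.

Let $D_j$ be the degree of the node chosen by the $j$th node. The complete-data score is the $\Pb_\theta$-martingale
\[
X_n(\theta)=\dot\ell_n(\theta)=\sum_{j=2}^n\Bigl[\frac{\dot f_\theta}{f_\theta}(D_j)-\frac{S_{\dot f_\theta}(j-1)}{S_{f_\theta}(j-1)}\Bigr].
\]
Put $X_n=X_n(\theta_0)$. The score of the snapshot at $\theta_0$ is $A_n=\E[X_n\mid G_n]$. For $h$ in $H_n=\sqrt n(\Theta_0-\theta_0)$ write $\theta_h=\theta_0+h/\sqrt n$ and
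\[
\Lambda_n(h)=e^{\ell_n(\theta_h)-\ell_n(\theta_0)},\qquad
\bar\Lambda_n(h)=\frac{\Lik_n(\theta_h)}{\Lik_n(\theta_0)}=\E[\Lambda_n(h)\mid G_n].
\]
The convex sets $H_n$ increase with $n$. Let $H$ be the closure of their union, so that $H=\R^d$ if $\theta_0$ is interior.

\section{The continuous random tree model}
\label{sec:cont}

Let every node of degree $k$ produce a child at rate $f(k)$, independently of the other nodes. Denote by $\Upsilon_t$ the rooted tree at time $t$, by $Y(t)=(Y_k(t))_k$ its degree counts, and by $\tau_n$ the time at which it reaches size $n$. We take $G_n=\Upsilon_{\tau_n}$. The Malthusian parameter $\malt$ and the limiting degree distribution $p$ are defined by
\[
\rho(\malt)=1,\qquad \rho(\lambda)=\sum_{l\ge1}\prod_{k\le l}\frac{f(k)}{\lambda+f(k)},\qquad
p_k=\frac{\malt}{\malt+f(k)}\prod_{j<k}\frac{f(j)}{\malt+f(j)}.
\]
Thus $f(k)p_k=\malt p_{>k}$ and $\sum_kp_{>k}=1$. For a bounded function $\varphi$ on rooted trees put
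\[
\widehat\varphi(\lambda)=\int_0^\infty e^{-\lambda t}\E\varphi(\Upsilon_t)\,dt,\qquad \pi(\varphi)=\malt\widehat\varphi(\malt).
\]
The following laws of large numbers are due to \citet{Nerman} and \citet{RTV}.

\begin{lemma}\label{lem:lln}
Let $c_f=\lim f(k)/k\in\{0,1\}$. Then $\malt$ exists and exceeds $c_f$. Almost surely:
\begin{enumerate}
\item[(i)] $e^{-\malt t}|\Upsilon_t|\to W\in(0,\infty)$;
\item[(ii)] $Z_n^\varphi/n\to\pi(\varphi)$ for bounded $\varphi$;
\item[(iii)] $S_w(n)/n\to\ip wp$, which is finite, if $|w(k)|\le Ck^r$ with $r\ge1$ and $rc_f<\malt$.
\end{enumerate}
\end{lemma}

Let $\Pb_k$ be the law of the process whose root starts with degree $k$ and no children, so that $\Pb_1=\Pb$. Let $\Pb_p=\sum_kp_k\Pb_k$; under this law the initial degree is a random variable, also written $k$. The \emph{cluster} of a node $v$ present at time $s$ consists of $v$, its children born after $s$, and their descendants. Given the history up to time $s$, the clusters are independent, and that of a node of degree $k$ has law $\Pb_k$.

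\begin{lemma}\label{lem:stat}
We have $\E_pY(t)=e^{\malt t}p$. Let $\zeta$ be a functional of the process with $\E_p|\zeta|<\infty$, and let $\zeta_v$ be its value on the cluster of $v\in\Upsilon_s$. Then $|\Upsilon_s|^{-1}\sum_v\zeta_v\to\E_p\zeta$ in probability as $s\to\infty$.
\end{lemma}

The information in the complete history is
\[
V_0=\sum_kp_{>k}\,g(k)g(k)^T,\qquad g(k)=\frac{\dot f}{f}(k)-\sum_jp_{>j}\frac{\dot f}f(j).
\]
Note that $\ip{fg}p=0$. Part (ii) of the next lemma is the expansion underlying the theorem of \citet{GV21}.

\begin{lemma}\label{lem:full}
(i) For $q\ge2$ and $h\in H_n$ we have $\E_{\theta_h}|X_n(\theta_h)/\sqrt n|^q\le C_q(1+|h|)^q$. Moreover $\E|X_n-X_m|^2\le C\sqrt{n(n-m)}$ for $m\le n$.

(ii) We have $X_n/\sqrt n\weak N(0,V_0)$, and $\log\Lambda_n(h)=h^TX_n/\sqrt n-\frac12h^TV_0h+o_P(1)$ uniformly over bounded $h\in H_n$.
\end{lemma}

\section{Consistency}
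\label{sec:cons}

\subsection{Subtree counts that do not oscillate}
Let $U+v$ be the tree $U$ with a leaf attached to $v$. For a sequence $w$ define
\[
\cL_w\varphi(U)=\sum_{v\in U}w(\deg v)\bigl(\varphi(U+v)-\varphi(U)\bigr),\qquad S_w(U)=\sum_{v\in U}w(\deg v).
\]
Thus $\cL_f$ is the generator of $\Upsilon_t$. Write $U\preceq T$ if $T$ can be obtained from $U$ by attaching zero or more leaves in succession. As $f$ is nondecreasing, $S_f(U+v)-S_f(U)\ge f(1)>0$. For every finite rooted tree $T$ we may therefore define $e_T(T)=1$, $e_T(U)=0$ if $U\not\preceq T$, and recursively
\[
e_T(U)=-\frac{\sum_{v\in U}f(\deg v)\,e_T(U+v)}{S_f(T)-S_f(U)},\qquad U\preceq T,\ U\neq T.
\]
Then $\cL_fe_T=-S_f(T)e_T$. By induction, $(-1)^{|T|-|U|}e_T(U)>0$ for all $U\preceq T$.

Let $\star_k$ be the star consisting of a root and $k-1$ leaves. For $k\ge3$, let $T_k$ be a root whose only child has fringe tree $\star_k$, and let $T_k'$ be $\star_k$ with a leaf attached to one of its leaves. These two trees have the same degrees. Hence
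\[
\varphi_{k,0}=\frac{e_{T_k}}{e_{T_k}(\bullet)}-\frac{e_{T_k'}}{e_{T'_k}(\bullet)}
\]
is an eigenfunction of $\cL_f$ that vanishes at $\bullet$. For example, $\varphi_{3,0}$ is a multiple of
\[
\bigl(2f(1)-f(2)+2f(3)\bigr)1_{T_3}-f(2)1_{T_3'}-2f(2)1_{\text{path}}+2f(1)1_{\star_3},
\]
where ``path'' is the path of three nodes rooted at an end.

Define $\varphi^\uparrow(U)=\varphi(U')$ if the root of $U$ has exactly one child and this child has fringe tree $U'$, and $\varphi^\uparrow(U)=0$ otherwise. If $\varphi(\bullet)=0$, then $\cL_f\varphi^\uparrow=(\cL_f\varphi)^\uparrow-f(2)\varphi^\uparrow$. Setting $\varphi_{k,m+1}=\varphi_{k,m}^\uparrow$, we obtain finitely supported functions with
\begin{equation}\label{eq:eig}
\cL_f\varphi_{k,m}=-\mu_{k,m}\varphi_{k,m},\qquad\varphi_{k,m}(\bullet)=0,\qquad\mu_{k,m}=S_f(T_k)+mf(2)>0.
\end{equation}
Write $\varphi^\theta_{k,m}$ for the same construction with $f_\theta$ in place of $f$. It is as smooth in $\theta$ as $f_\theta$ is, and is supported in a finite set that does not depend on $\theta$.

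\begin{lemma}\label{lem:conc}
For each $(k,m)$ there is a constant $C$ such that, for all $\theta\in\Theta$, $n\geq1$ and $x>0$,
\[
\Pb_\theta\bigl(|Z_n^{\varphi^\theta_{k,m}}|\ge x\bigr)\le2e^{-x^2/(Cn)}.
\]
\end{lemma}

\begin{lemma}\label{lem:id}
We have $\pi(\varphi_{k,m})=0$ for all $(k,m)$. For every $\theta\neq\theta_0$ there is a pair $(k,m)$ with $\pi(\varphi^\theta_{k,m})\ne0$. There is a vector $\Phi_\theta$ of $d$ functions $\varphi^\theta_{k,m}$ such that $\Gamma=\pi(\dot\Phi_{\theta_0})$ is nonsingular.
\end{lemma}

\subsection{Two consistent estimators}
The two lemmas provide tests that control the snapshot likelihood away from $\theta_0$.

\begin{theorem}\label{thm:cons}
We have $\hat\theta_n\to\theta_0$ almost surely, and $\sqrt n(\hat\theta_n-\theta_0)=O_P(1)$.
\end{theorem}

They also give an estimator that needs no summation over histories.

\begin{theorem}\label{thm:explicit}
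Let $\theta_0$ be interior, and let $\check\theta_n$ minimize $\sum_{k=3}^R\sum_{m=0}^R(Z_n^{\varphi^\theta_{k,m}})^2$ over $\Theta$. For every sufficiently large fixed $R$, the sequence $\sqrt n(\check\theta_n-\theta_0)$ converges to a centred normal distribution.
\end{theorem}

This estimator uses only the counts of fringe trees with at most $2R+1$ nodes. Moving the root changes these counts by a bounded amount, so the theorem remains true if the root is unknown and is chosen arbitrarily.

\section{Asymptotic Normality}
\label{sec:an}

The continuous-time analogue of the score is the martingale
\[
M_t=\sum_{\text{births up to }t}g(\text{degree of the parent before the birth})-\int_0^t\ip{fg}{Y(s)}\,ds.
\]
Define
\[
\psi_t(k,U)=\E_k[M_t\mid\Upsilon_t=U],\qquad\Sigma(t)=e^{-\malt t}\,\E_p\Cov(M_t\mid k,\Upsilon_t).
\]
The matrix $\Sigma(t)$ measures the information lost by forgetting a history of length $t$.

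\begin{proposition}\label{prop:mono}
As $t\to\infty$, the matrices $\Sigma(t)$ increase in the positive semidefinite order to a limit $\Sigma\le V_0$. Moreover, $x^T\Sigma x=0$ if and only if $x^T\dot f$ is a linear combination of $f$ and $k\mapsto k-2$.
\end{proposition}

Put $J_0=V_0-\Sigma$. The key step is a central limit theorem given the snapshot.

\begin{theorem}\label{thm:cond}
For every $u\in\R^d$,
\[
\E\bigl[e^{iu^T(X_n-A_n)/\sqrt n}\bigm|G_n\bigr]\to e^{-u^T\Sigma u/2}\quad\text{in probability}.
\]
Furthermore $A_n/\sqrt n\weak N(0,J_0)$ and $\Cov(A_n)/n\to J_0$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}
\item[(i)] The matrix $J_0$ is positive definite. Uniformly over bounded $h\in H_n$,
\[
\log\bar\Lambda_n(h)=h^TA_n/\sqrt n-\tfrac12h^TJ_0h+o_P(1).
\]
\item[(ii)] If $\theta_0$ is interior, then
\[
\sqrt n(\hat\theta_n-\theta_0)=J_0^{-1}A_n/\sqrt n+o_P(1)\weak N(0,J_0^{-1}).
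\]
The estimator $\hat\theta_n$ is regular, and it is asymptotically efficient among estimators based on $G_n$, in the sense of the convolution and local asymptotic minimax theorems.
\item[(iii)] In general, $\sqrt n(\hat\theta_n-\theta_0)$ converges in distribution to the minimizer over $h\in H$ of $(h-Z)^TJ_0(h-Z)$, where $Z\sim N(0,J_0^{-1})$.
\item[(iv)] If $f(k)\le Ck^\beta$ with $\beta<1$, then $V_0-J_0$ is positive definite. In the family $f_\alpha(k)=k+\alpha$ we have $J_0=V_0$.
\end{enumerate}
\end{theorem}

Thus forgetting the history never changes the rate, but for strictly sublinear functions it increases the variance in every direction. Part (iii) covers the boundary value $\beta=1$ in the family $(k+\alpha)^\beta$, $\beta\le1$, which arises in testing for affinity.

Two limitations should be noted. The root is part of the data, as it is when degrees include the loose edge; for an unrooted tree we obtain the lower bound and Theorem~\ref{thm:explicit}, but do not prove that the bound is attained. Also, we give no fast algorithm for $\hat\theta_n$, and do not claim that $\check\theta_n$ is efficient.

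\section{The Pseudo Maximum Likelihood Estimator}
\label{sec:pseudo}

The estimator $\tilde\theta_n$ of \citet{GV21} maximizes
\[
\frac1n\sum_kN_{>k}(n)\log f_\theta(k)-\log S_{f_\theta}(n).
\]
Their Theorem~6.2 derives its asymptotic normality from that of $\sum_kF(k)(N_k(n)-np_k)/\sqrt n$, where $F(k)=(\sum_{j<k}\dot f(j)/f(j),\dot f(k),f(k))$. The next theorem proves this hypothesis for a class that includes $(k+\alpha)^\beta$ with $\alpha\ge0$ and $0\le\beta<1$.

\begin{theorem}\label{thm:deg}
Suppose that $f$ is nondecreasing and that $f(k)/k$ is nonincreasing and tends to zero. Then $(S_w(n)-n\ip wp)/\sqrt n$ converges to a centred normal distribution for every polynomially bounded $w$.
\end{theorem}

Joint convergence follows from the Cram\'er--Wold device. For such $f$, therefore, $\tilde\theta_n$ is asymptotically normal in the setting of \citet{GV21}. By the delta method, so are the empirical estimators $N_{>k}(n)/N_k(n)$ of \citet{GVCH}. Sublinearity alone is not enough.

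\begin{theorem}\label{thm:counter}
Let $f_\theta(k)=1$ for $k\le6$ and $f_\theta(k)=\theta$ for $k\ge7$, with $\Theta\subset[1,\infty)$ a compact interval. If $\theta_0$ is interior and sufficiently large, then there are a nonreal number $z$ with $\frac12<\re z<1$ and a complex random variable $\zeta$ with $\Pb(\zeta\ne0)>0$ such that
\[
\tilde\theta_n-\theta_0=\re(\zeta n^{z-1})+o(n^{\re z-1})\quad\text{almost surely}.
\]
In particular, $\sqrt n(\tilde\theta_n-\theta_0)$ is not tight.
\end{theorem}

This family satisfies all the assumptions of Theorem~5.1 of \citet{GV21}, and Theorems~\ref{thm:explicit} and~\ref{thm:main} apply to it. The oscillation is the familiar one for urns with a large second eigenvalue \citep{Janson}.

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:cont}}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Let $\xi(t)$ be the degree of the root at time $t$. For $c>c_f$, comparison with a linear birth process gives
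\begin{equation}\label{eq:xi}
(\E_k\xi(t)^q)^{1/q}\le C_{c,q}\,k\,e^{ct},\qquad q\ge1.
\end{equation}
So for $\lambda>c_f$ the variable $\int e^{-\lambda t}\xi(dt)$, whose mean is $\rho(\lambda)$, has all moments. The same then holds for $\sup_te^{-\lambda t}\xi(t)$. On $(c_f,\infty)$ the function $\rho$ decreases from $\infty$ to $0$; in the affine case $\rho(\lambda)=(1+\alpha)/(\lambda-1)$. Hence $\malt>c_f$.

We use the following form of the theorem of \citet[Corollary~3.3, Theorems~5.4 and~6.3, Section~7]{Nerman}. Consider a nonlattice branching process that survives almost surely, with birth times $\sigma_v$, and let $\chi\ge0$ be a c\`adl\`ag characteristic. Suppose that for some $\lambda<\malt$ the variable $\int e^{-\lambda t}\xi(dt)$ is square integrable and $\sup_te^{-\lambda t}\chi(t)$ is integrable. Then, almost surely,
\[
e^{-\malt t}\sum_v\chi_v(t-\sigma_v)\to W\malt\int_0^\infty e^{-\malt s}\E\chi(s)\,ds,
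\]
where $W\in(0,\infty)$ does not depend on $\chi$. Apply this to $\chi(t)=1$, $\varphi(\Upsilon_t)$ and $w(\xi(t))$, splitting into positive and negative parts. In the last case take $\lambda\in(rc_f,\malt)$ and use $p_j=\malt\int e^{-\malt s}\Pb(\xi(s)=j)\,ds$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Put $q_j(s)=\Pb(\xi(s)=j)$ and $b(t)=\E_p\ip f{Y(t)}$. The function $b$ is locally bounded by (A1). By the formula for $p_j$ just used and the Markov property,
\[
\Pb_p(\xi(t)=j)=\int_t^\infty\malt e^{\malt(t-s)}q_j(s)\,ds.
\]
Separating the root from the other nodes gives
\[
\E_pY_j(t)=\int_t^\infty\malt e^{\malt(t-s)}q_j(s)\,ds+\int_0^tb(t-s)q_j(s)\,ds.
\]
Multiplying by $f(j)$ and summing gives a renewal equation for $b$. Since $\rho(\malt)=1$, its unique locally bounded solution is $\malt e^{\malt t}$. Substituting this back proves the first claim.

For the nodes of any fixed degree, the second claim follows from Lemma~\ref{lem:lln} and the weak law of large numbers. As $\Pb\le\Pb_p/p_1$, the nodes of degree above $K$ contribute at most $e^{\malt s}\E_p[|\zeta|;k>K]/p_1$ to $\E\sum_v|\zeta_v|$. Since $W>0$, this contribution is negligible as $K\to\infty$.
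\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
We have $S_f(j)\ge s_fj-1$, where $s_f=f(1)$ if $c_f=0$, and $s_f=2+\alpha=\malt$ in the affine case. Fix $r>1$ with $rc_f<s_f$, and put $Q_j=\sum_kk^rN_k(j)$.

(i) The increments of $X_j(\theta)$, $j\le n$, are bounded by $C\log^\gamma(n+1)$. Burkholder's inequality therefore gives the first claim if $|h|\ge\log^\gamma(n+1)$. For the remaining $h$, (A3) shows that $f_{\theta_h}(k)/f(k)\to1$ uniformly in $h$ and $k\le n$. Hence there are $\varrho<1$ and $j_0$ such that, for large $n$ and $j_0\le j<n$,
\[
\E_{\theta_h}[Q_{j+1}-Q_j\mid\cF_j]\le1+(1+o(1))\sum_k\frac{f(k)((k+1)^r-k^r)N_k(j)}{S_f(j)}\le\frac{\varrho Q_j}j+C.
\]
By induction $\E_{\theta_h}Q_n\le Cn$. Also
\[
\sum_{j\le n}\Bigl|\frac{\dot f_\theta}{f_\theta}(D_j)\Bigr|^q\le C\sum_kN_{>k}(n)\log^{\gamma q}(k+1)\le CQ_n.
\]
The inequalities of Burkholder and H\"older now give the first claim. The second follows from the last display with $q=4$ and the Cauchy--Schwarz inequality.

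(ii) By Lemma~\ref{lem:lln} and Scheff\'e's lemma, $\sum_kk^r|N_k(n)/n-p_k|\to0$ almost surely. So the conditional covariances of the increments of $X_n$ tend to $V_0$. The increments are $O(\log^\gamma n)$, and the martingale central limit theorem applies. Next,
\[
\ddot\ell_n(\theta)=\sum_kN_{>k}(n)\Bigl(\frac{\ddot f_\theta}{f_\theta}-\frac{\dot f_\theta\dot f_\theta^T}{f_\theta^2}\Bigr)(k)
-\sum_{j<n}\Bigl(\frac{S_{\ddot f_\theta}}{S_{f_\theta}}-\frac{S_{\dot f_\theta}S_{\dot f_\theta}^T}{S_{f_\theta}^2}\Bigr)(j).
\]
All coefficients of the $N_k$ here are continuous in $\theta$ and are $O(k^r)$ uniformly. Thus $\ddot\ell_n/n$ converges uniformly on $\Theta_0$ to a continuous limit. The identity $f(k)p_k=\malt p_{>k}$ shows that the limit equals $-V_0$ at $\theta_0$. Taylor's theorem completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:cons}}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
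Write $\varphi=\varphi_{k,m}^\theta$, let $-\mu$ be its eigenvalue, and put $Z_j=Z_j^\varphi$. Attaching a leaf creates a fringe tree $\bullet$ and changes the fringe trees of the ancestors of that leaf. Only boundedly many of these are small enough to matter for $\varphi$. By \eqref{eq:eig},
\begin{equation}\label{eq:rec}
Z_{j+1}=\Bigl(1-\frac{\mu}{S_{f_\theta}(j)}\Bigr)Z_j+\varepsilon_{j+1},
\end{equation}
where the $\varepsilon_j$ are martingale differences, bounded uniformly in $\theta$ by compactness. Since $S_{f_\theta}(j)\ge jf_\theta(1)$, the factor multiplying $Z_j$ lies in $[0,1]$ from some fixed $j_0$ on. For $j\ge j_0$, Hoeffding's lemma gives
\[
\E_\theta[\cosh(sZ_{j+1})\mid\cF_j]\le e^{Cs^2}\cosh(sZ_j).
\]
The $Z_j$ with $j\le j_0$ are bounded. Therefore $\E_\theta\cosh(sZ_n)\le e^{Cns^2}$, and Chernoff's bound applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
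All Laplace transforms below are taken under the true function $f$. For finitely supported $\varphi$,
\begin{equation}\label{eq:lap}
\widehat{\cL_f\varphi}(\lambda)=\lambda\widehat\varphi(\lambda)-\varphi(\bullet),\qquad
\widehat{\varphi^\uparrow}(\lambda)=\frac{f(1)}{\lambda+f(1)}\,\widehat\varphi(\lambda+f(2)).
\end{equation}
The first identity is the forward equation. The second follows by conditioning on the birth time of the first child of the root. The first identity and \eqref{eq:eig} give $\widehat\varphi_{k,m}\equiv0$, which is the first claim. By the second identity, if $\widehat\varphi(\lambda)\ne0$ for all large $\lambda$, then $\pi(\varphi^{\uparrow\cdots\uparrow})\neq0$ for every sufficiently large number of arrows.

Let $\delta$ be a nonzero sequence with $\delta(1)=0$, and let $k\geq2$ be the first index with $\delta(k)\ne0$. Let $\varphi=\varphi^\theta_{\max(k,3),0}$, for any $\theta$. We claim that
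\begin{equation}\label{eq:nonzero}
\widehat{\cL_\delta\varphi}(\lambda)\ne0\quad\text{for all large }\lambda.
\end{equation}
The function $\cL_\delta\varphi$ has finite support and vanishes on trees with no node of degree at least $k$. The unique smallest tree having such a node is $\star_k$, and
\[
\cL_\delta\varphi(\star_k)=\delta(k)\bigl(\varphi(\star_{k+1})-\varphi(\star_k)\bigr).
\]
For $l\ge3$ we have $\star_l\preceq T_l'$ and $\star_l\not\preceq T_l$. Hence $\varphi^\theta_{l,0}(\star_l)\ne0$, while $\varphi^\theta_{l,0}(\star_{l+1})=0$. Evaluating the eigenvalue equation at $\bullet$ also gives $\varphi^\theta_{3,0}(\star_2)=0$. So $\cL_\delta\varphi(\star_k)\ne0$, both for $k=2$ and for $k\ge3$. Finally, summing over histories shows that $\widehat{1_U}(\lambda)\sim c_U\lambda^{-|U|}$ as $\lambda\to\infty$, with $c_U>0$. This proves \eqref{eq:nonzero}.

For $\theta\ne\theta_0$ take $\delta=f-cf_\theta$ with $c=f(1)/f_\theta(1)$. This is nonzero by (A4). If $\cL_{f_\theta}\varphi=-\mu\varphi$, then \eqref{eq:lap} gives $(\lambda+c\mu)\widehat\varphi=\widehat{\cL_\delta\varphi}$. The second claim follows from \eqref{eq:nonzero}.

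For $x\ne0$ take $\delta=x^T\dot f-cf$ with $c=x^T\dot f(1)/f(1)$, and take $\theta=\theta_0$. Differentiate the eigenvalue equation in the direction $x$, and use $\widehat\varphi=\widehat{\cL_f\varphi}=0$. This gives
\[
(\lambda+\mu)\,\widehat{x^T\dot\varphi}(\lambda)=-\widehat{\cL_\delta\varphi}(\lambda).
\]
So $x^T\pi(\dot\varphi_{l,m})\ne0$ for some $(l,m)$. As $x\neq0$ was arbitrary, the vectors $\pi(\dot\varphi_{l,m})$ span $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
\emph{Consistency.} Fix $\theta_1\ne\theta_0$ and $\varphi=\varphi_{k,m}^{\theta_1}$ with $\pi(\varphi)\ne0$. Let $r$ and $Q_n$ be as in the proof of Lemma~\ref{lem:full}. For large $C$ the event
\[
E_n=\{|Z_n^\varphi|\ge n|\pi(\varphi)|/2,\ Q_n\le Cn\}
\]
occurs eventually, almost surely. It depends only on $G_n$, and $\Pb_{\theta_1}(E_n)\le2e^{-2cn}$ for some $c>0$ by Lemma~\ref{lem:conc}.

We claim that $\theta_1$ has a neighbourhood $O$ such that $|\ell_n(\theta)-\ell_n(\theta_1)|\le cn$ for all $\theta\in O$ and all histories in $E_n$. For the first sum in \eqref{eq:ll}, use $N_{>k}(n)\le Cnk^{-r}$, $|\log f_\theta(k)|\le C\log(k+1)$ and dominated convergence. For the second, note that $\epsilon=\sup_k|f_\theta-f_{\theta_1}|(k)/k^r$ tends to zero as $\theta\to\theta_1$. Since $Q_j\le Q_n\le Cn$,
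\[
\sum_{j<n}\Bigl|\log\frac{S_{f_\theta}(j)}{S_{f_{\theta_1}}(j)}\Bigr|\le\sum_{j<n}\log\Bigl(1+\frac{C\epsilon n}j\Bigr)\le n\int_0^1\log\Bigl(1+\frac{C\epsilon}x\Bigr)dx,
\]
and the integral tends to zero with $\epsilon$. This proves the claim. Summing over histories gives $\sup_O\Lik_n\le e^{cn}\Lik_n(\theta_1)$ on $E_n$. By Markov's inequality,
\[
\Pb\bigl(E_n,\ \sup\nolimits_O\Lik_n\ge\Lik_n(\theta_0)\bigr)\le e^{cn}\Pb_{\theta_1}(E_n)\le2e^{-cn}.
\]
The Borel--Cantelli lemma and compactness give strong consistency.

\emph{A maximal inequality.} We may shrink $\Theta_0$, and assume that its diameter is at most one. By convexity, each $h\in H_n$ lies in the translate $h+\Theta_0-\theta_h$ of $\Theta_0$, which is contained in $H_n$. Fix $q>d$ and apply Morrey's inequality on this translate to $\Lambda_n^{1/q}$. We obtain
\[
\Lambda_n(h)\le C\int_{h'\in H_n,\,|h'-h|\le1}\Lambda_n(h')\bigl(1+|X_n(\theta_{h'})/\sqrt n|^q\bigr)\,dh'.
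\]
Let $D\subset H_n$, and let $D^+$ be the set of points of $H_n$ within distance one of $D$. By Lemma~\ref{lem:full}(i) and the Cauchy--Schwarz inequality, every event $E\in\cF_n$ satisfies
\begin{equation}\label{eq:max}
\E\Bigl[1_E\sup_{h\in D}\Lambda_n(h)\Bigr]\le C\int_{D^+}(1+|h|)^q\,\Pb_{\theta_h}(E)^{1/2}\,dh.
\end{equation}

\emph{The rate.} Take $\Phi_\theta$ from Lemma~\ref{lem:id}. The matrices $n^{-1}Z_n^{\dot\Phi_\theta}$ converge uniformly on $\Theta_0$ to the continuous function $\pi(\dot\Phi_\theta)$, which is nonsingular at $\theta_0$. Choose $\Theta_0$ and $c$ small and $K$ large. Then the event
\[
E_n'=\bigl\{|Z_n^{\Phi_{\theta_0}}|\le K\sqrt n,\quad|Z_n^{\Phi_\theta}-Z_n^{\Phi_{\theta_0}}|\ge cn|\theta-\theta_0|\ \text{ for all }\theta\in\Theta_0\bigr\}
\]
has probability as close to one as we like for large $n$. On this event $|Z_n^{\Phi_{\theta_h}}|\ge c|h|\sqrt n/2$ whenever $|h|\ge2K/c$. For such $h$, Lemma~\ref{lem:conc} gives $\Pb_{\theta_h}(E_n')\le Ce^{-c'|h|^2}$. Since $E_n'$ depends only on $G_n$, \eqref{eq:max} shows that
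\[
\sup_n\E\Bigl[1_{E_n'}\sup_{h\in H_n,\,|h|\ge M}\bar\Lambda_n(h)\Bigr]\to0\quad\text{as }M\to\infty.
\]
As $\bar\Lambda_n(0)=1$ and $\hat\theta_n\in\Theta_0$ eventually, $\sqrt n(\hat\theta_n-\theta_0)$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Here let $\Phi_\theta$ be the vector of all the functions used. By Lemma~\ref{lem:id} and compactness, for large $R$ the map $\theta\mapsto\pi(\Phi_\theta)$ vanishes only at $\theta_0$, and its derivative $\Gamma$ there has rank $d$. The map $n^{-1}Z_n^{\Phi_\theta}$ converges uniformly on $\Theta$, and its derivative converges uniformly on $\Theta_0$. So $\check\theta_n$ is consistent. The first-order condition and Lemma~\ref{lem:conc} give
\[
\sqrt n(\check\theta_n-\theta_0)=-(\Gamma^T\Gamma)^{-1}\Gamma^TZ_n^{\Phi_{\theta_0}}/\sqrt n+o_P(1).
\]
For one coordinate of $\Phi_{\theta_0}$ put $\kappa=\mu/\malt$. Use \eqref{eq:rec}, the convergence $S_f(j)/j\to\malt$ with $S_f(j)\ge jf(1)$, and $\E Z_j^2\le Cj$. Summing the increments of $j^\kappa Z_j$ gives
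\[
Z_n=\sum_{j\le n}(j/n)^\kappa\varepsilon_j+o_P(\sqrt n).
\]
By the martingale central limit theorem, it remains to show that the conditional covariances of the bounded vectors $\varepsilon_j$ converge to a constant matrix.

The conditional means of the increments of $Z_j$ tend to zero. The product of the increments of two coordinates is a sum over pairs of ancestors of the new leaf. Assign each pair to its member nearer the root. A pair contributes only if that member has a fringe tree of bounded size. The conditional expectation of the product therefore equals $Z_j^\chi/S_f(j)$ for a finitely supported $\chi$. This converges by Lemma~\ref{lem:lln}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:an}}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
By Lemma~\ref{lem:stat},
\[
\E_pM_tM_t^T=\int_0^te^{\malt s}\,ds\sum_kp_kf(k)g(k)g(k)^T=(e^{\malt t}-1)V_0.
\]
Hence $\Sigma(t)\le V_0$. Let $t=s+L$. Let $\cG_{s,L}$ be generated by the history up to time $s$ and the rooted trees $U_v$, $v\in\Upsilon_s$, formed by the clusters at time $t$. This $\sigma$-field determines $k$ and $\Upsilon_t$.

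We have $M_t=M_s+\sum_vM_L^{(v)}$, where $M^{(v)}$ is the martingale of the cluster of $v$. Put $\bar M_{t,L}=\E[M_t\mid\cG_{s,L}]$, and let $k_v$ be the degree of $v$ at time $s$. Then
\begin{equation}\label{eq:dec}
M_t-\bar M_{t,L}=\sum_{v\in\Upsilon_s}\bigl(M^{(v)}_L-\psi_L(k_v,U_v)\bigr).
\end{equation}
Given $\cG_{s,L}$, the summands are independent and centred. By Lemma~\ref{lem:stat}, the covariance of \eqref{eq:dec} under $\Pb_p$ is $e^{\malt s}e^{\malt L}\Sigma(L)$. Orthogonality of conditional expectations now gives
\begin{equation}\label{eq:pyth}
\Sigma(t)-\Sigma(L)=e^{-\malt t}\Cov_p\bigl(\bar M_{t,L}-\psi_t(k,\Upsilon_t)\bigr)\ge0.
\end{equation}
So $\Sigma(t)$ increases to a limit $\Sigma\le V_0$.

It follows that $x^T\Sigma x=0$ if and only if $x^TM_t$ is almost surely a function of $(k,\Upsilon_t)$ for every $t$. Put $y=f\,x^Tg$. Under $\Pb_k$, suppose that exactly one birth occurs before $t$, at time $s$. Then $x^TM_t$ is a constant plus $s(y(1)+y(k+1)-y(k))$, and $s$ has a conditional density. Thus $x^T\Sigma x=0$ forces $y(k)=y(1)(2-k)$ for all $k$. Conversely, for such $y$ the process $\ip y{Y(s)}$ is constant, and $x^TM_t$ is determined by $(k,\Upsilon_t)$. Finally, $y$ is the unique function of the form $x^T\dot f-cf$ with $\ip yp=0$, and $\sum_k(k-2)p_k=0$. This gives the stated criterion.
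\end{proof}

The next proof rests on \eqref{eq:pyth}: revealing the history up to time $t-L$ hardly changes the conditional mean of the score when $L$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Write $\psi_t=\psi_t(1,\cdot)$. For a function $\psi$ from rooted trees to $\R^d$, put
\[
\zeta_j(u,\psi)=e^{iu^T(X_j-\psi(G_j))/\sqrt j}-e^{-u^T\Sigma u/2}.
\]

\emph{Step 1: a fixed time.} Fix $L$ and let $t\to\infty$, with $s=t-L$. Apply Lemma~\ref{lem:stat} to the conditional covariances of the summands in \eqref{eq:dec}, and to their conditional second moments beyond a fixed truncation level. Since $|\Upsilon_t|/|\Upsilon_s|\to e^{\malt L}$, Lindeberg's theorem gives
\[
\E\bigl[e^{iu^T(M_t-\bar M_{t,L})/\sqrt{|\Upsilon_t|}}\bigm|\cG_{s,L}\bigr]\to e^{-u^T\Sigma(L)u/2}\quad\text{in probability}.
\]
By \eqref{eq:pyth} and $\Pb\le\Pb_p/p_1$,
\[
\E|\bar M_{t,L}-\psi_t(\Upsilon_t)|^2\le p_1^{-1}e^{\malt t}\tr(\Sigma-\Sigma(L)).
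\]
Furthermore,
\[
M_t-X_{|\Upsilon_t|}=\int_0^t\frac{\ip{fg}{Y(s-)}}{\ip f{Y(s-)}}\bigl(d|\Upsilon_s|-\ip f{Y(s)}\,ds\bigr).
\]
The integrand tends to zero because $\ip{fg}p=0$. So this martingale has predictable quadratic variation $o(e^{\malt t})$ almost surely, and it is $o_P(e^{\malt t/2})$ by Lenglart's inequality.

Put $a=f(1)$ and fix $K$. For $s\ge K$ the bounded variable $e^{a\tau_2}1_{\{\tau_2\le K\}}$ is $\cG_{s,L}$-measurable. Let first $t\to\infty$ and then $L\to\infty$, and use $W>0$. We conclude that
\begin{equation}\label{eq:fixedt}
\sup_{|\chi|\le1}\Bigl|\E\bigl[e^{a\tau_2}1_{\{\tau_2\le K\}}\,\chi(\Upsilon_t)\,\zeta_{|\Upsilon_t|}(u,\psi_t)\bigr]\Bigr|\to0,
\end{equation}
where $\chi$ ranges over complex functions on rooted trees.

\emph{Step 2: most sizes.} The time $\tau_2$ is exponential with rate $a$, and is independent of the process $\Upsilon'_s=\Upsilon_{\tau_2+s}$. The latter determines all $G_j$ and $X_j$. The expectation in \eqref{eq:fixedt} therefore equals
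\begin{equation}\label{eq:window}
a\,\E\int_{t-K}^t\chi(\Upsilon_s')\,\zeta_{|\Upsilon'_s|}(u,\psi_t)\,ds.
\end{equation}
Take $t=(\log n)/\malt+K/2$. Let $\chi$ vanish on trees whose size is outside $[n,2n]$. On trees of size $j\in[n,2n]$ choose it so that
\[
\chi(G_j)\,\E[\zeta_j(u,\psi_t)\mid G_j]=\bigl|\E[\zeta_j(u,\psi_t)\mid G_j]\bigr|.
\]
Extending the integral in \eqref{eq:window} to $[0,\infty)$ changes it by at most
\[
2(\tau_{2n+1}-\tau_n)\,1\bigl\{[\tau_n-\tau_2,\tau_{2n+1}-\tau_2]\not\subset[t-K,t]\bigr\}.
\]
Now $\E(\tau_{2n+1}-\tau_n)^2\le C$ because $S_f(j)\ge aj$, and $\tau_n-(\log n)/\malt$ converges almost surely. So the expected change is at most $\epsilon_K$, where $\epsilon_K\to0$ as $K\to\infty$, uniformly in $n$ and $u$.

Given the history up to $\tau_j$, the holding time at size $j$ has mean $1/S_f(j)$. This is a function of $G_j$ and is at least $c/j$. Hence the extended integral has expectation
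\[
\sum_{j=n}^{2n}\E\frac{|\E[\zeta_j(u,\psi_t)\mid G_j]|}{S_f(j)}\ge\frac c{2n}\sum_{j=n}^{2n}\E\bigl|\E[\zeta_j(u,\psi_t)\mid G_j]\bigr|.
\]
Let $\nu$ be the standard normal law on $\R^d$, and define
\[
d_j=\inf_\psi\int\E\bigl|\E[\zeta_j(u,\psi)\mid G_j]\bigr|\,\nu(du).
\]
Our choice of $t$ does not depend on $u$. So \eqref{eq:fixedt} and Fatou's lemma give $\limsup_n n^{-1}\sum_{j=n}^{2n}d_j\le C\epsilon_K$ for every $K$. Consequently $d_j\to0$ along a set $\mathcal N$ of integers of density one.

Along $\mathcal N$ there are thus functions $\psi^{(j)}$ such that the conditional law of $(X_j-\psi^{(j)}(G_j))/\sqrt j$ given $G_j$ tends weakly to $N(0,\Sigma)$, in probability. Since $\E|X_j/\sqrt j|^4\le C$, the sequence $\psi^{(j)}(G_j)/\sqrt j$ is tight, and the fourth moments of these conditional laws are $O_P(1)$. Their means and covariances therefore converge in probability. We may thus replace $\psi^{(j)}(G_j)$ by $A_j$. The conditional covariances are bounded in $L^2$, so also
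\begin{equation}\label{eq:vn}
\mathcal V_j/j\to\tr\Sigma,\qquad\text{where }\mathcal V_j=\E|X_j-A_j|^2,
\end{equation}
along $\mathcal N$.

\emph{Step 3: all sizes.} The sequence $(G_n)$ is Markov with respect to $(\cF_n)$. For $m\le n$, the variable $\E[A_n\mid\cF_m]$ is therefore a function of $G_m$. As $X_m=\E[X_n\mid\cF_m]$,
\[
\mathcal V_m\le\E\bigl|\E[X_n-A_n\mid\cF_m]\bigr|^2\le\mathcal V_n.
\]
Consecutive elements of $\mathcal N$ have ratio tending to one. Hence \eqref{eq:vn} holds along all integers.

Given $n$, choose $m\in\mathcal N$ with $m\le n$ and $m/n\to1$. Then $\E|X_n-X_m|^2=o(n)$ by Lemma~\ref{lem:full}. By the Markov property, $\cF_m$ and $G_n$ are conditionally independent given $G_m$. In particular $\E[X_m\mid G_m,G_n]=A_m$, and so
\[
\E|A_m-A_n|^2=\E|X_m-A_n|^2-\mathcal V_m\le\bigl(\mathcal V_n^{1/2}+o(\sqrt n)\bigr)^2-\mathcal V_m=o(n).
\]
Using the conditional independence once more, we have in $L^1$
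\[
\E\bigl[e^{iu^T(X_n-A_n)/\sqrt n}\bigm|G_n\bigr]
=\E\Bigl[\E\bigl[e^{iu^T(X_m-A_m)/\sqrt m}\bigm|G_m\bigr]\Bigm|G_n\Bigr]+o(1)\to e^{-u^T\Sigma u/2}.
\]
It follows that $\E e^{iu^TX_n/\sqrt n}=e^{-u^T\Sigma u/2}\,\E e^{iu^TA_n/\sqrt n}+o(1)$. Thus $A_n/\sqrt n\weak N(0,J_0)$. The covariances converge because the fourth moments are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Fix $M$; all suprema are over $h\in H_n$ with $|h|\le M$. By Lemma~\ref{lem:full}(ii) and Le Cam's first lemma, the laws under $\theta_h$ are contiguous to those under $\theta_0$. By \eqref{eq:max} and dominated convergence, $\sup_h\Lambda_n(h)$ is therefore uniformly integrable.

Let $\omega_R$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $\{|y|\le R\}$ and $0$ on $\{|y|\ge2R\}$. Put $F_{R,h}(y)=\omega_R(y)\exp(h^Ty-\frac12h^TV_0h)$. Lemma~\ref{lem:full}(ii) and uniform integrability give
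\[
\lim_{R\to\infty}\limsup_{n\to\infty}\E\sup_h\bigl|\Lambda_n(h)-F_{R,h}(X_n/\sqrt n)\bigr|=0.
\]
For fixed $R$, the functions $F_{R,h}$ and their translates are uniformly bounded and uniformly Lipschitz. So by Theorem~\ref{thm:cond}, uniformly in $h$,
\[
\E[F_{R,h}(X_n/\sqrt n)\mid G_n]=\int F_{R,h}(A_n/\sqrt n+y)\,N(0,\Sigma)(dy)+o_P(1).
\]
Let $R\to\infty$, and use that $A_n/\sqrt n$ is tight. This gives
\[
\sup_h\bigl|\bar\Lambda_n(h)-\exp\bigl(h^TA_n/\sqrt n+\tfrac12h^T\Sigma h-\tfrac12h^TV_0h\bigr)\bigr|=o_P(1),
\]
which is the asserted expansion.

Suppose that $J_0x=0$ for some $x\ne0$. Since $\Theta_0$ has interior points, for every $M$ there are $h,h'$ with $h-h'=Mx$ that belong to $H_n$ for all large $n$. As $x^TA_n/\sqrt n\to0$ in probability, the expansion and uniform integrability give $\E|\bar\Lambda_n(h)-\bar\Lambda_n(h')|\to0$. The laws of $G_n$ under $\theta_h$ and $\theta_{h'}$ thus merge in total variation.

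Take $\Phi_\theta$ and $\Gamma$ from Lemma~\ref{lem:id}. By Lemma~\ref{lem:conc} there is a $K$, independent of $M$, such that both $|Z_n^{\Phi_{\theta_h}}|$ and $|Z_n^{\Phi_{\theta_{h'}}}|$ are at most $K\sqrt n$ with $\Pb_{\theta_h}$-probability at least $1/2$, for large $n$. However,
\[
\bigl(Z_n^{\Phi_{\theta_h}}-Z_n^{\Phi_{\theta_{h'}}}\bigr)/\sqrt n\to M\Gamma x
\]
in probability under $\theta_0$, and by contiguity under $\theta_h$. For $M|\Gamma x|>2K$ this is a contradiction. Hence $J_0$ is positive definite.

(ii) and (iii). By Theorem~\ref{thm:cons}, $\hat h_n=\sqrt n(\hat\theta_n-\theta_0)$ is tight, and it eventually maximizes $\log\bar\Lambda_n$ over $H_n$. By (i), this function is uniformly close on bounded sets to a quadratic with Hessian $-J_0$. The convex sets $H_n$ increase, and their union is dense in $H$. Therefore $\hat h_n$ differs by $o_P(1)$ from the projection of $J_0^{-1}A_n/\sqrt n$ onto $H$ in the norm given by $J_0$. This proves both limit laws.

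For interior $\theta_0$, Le Cam's third lemma gives $\sqrt n(\hat\theta_n-\theta_h)\weak N(0,J_0^{-1})$ under $\theta_h$. Under local asymptotic normality with information $J_0$, the limit law of every regular estimator is a convolution of $N(0,J_0^{-1})$ with another law. Moreover, the local asymptotic minimax risk of any estimator for a subconvex loss is at least the risk of $N(0,J_0^{-1})$ \citep[Theorems~3.11.2 and~3.11.5]{VW}. Thus $\hat\theta_n$ is efficient.

(iv) Apply Proposition~\ref{prop:mono}. If $f(k)\le Ck^\beta$ with $\beta<1$, then $\dot f(k)=o(k)$ by (A3). So $x^T\Sigma x=0$ forces $x^T\dot f$ to be a multiple of $f$, and $x=0$ by (A4). In the affine family, $\dot f(k)=1=(f(k)-(k-2))/(2+\alpha)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:pseudo}}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Write $\lambda=\malt$. The semigroup $w\mapsto w_t$, with $w_t(k)=\E_k\ip w{Y(t)}$, has generator
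\[
\cA w(k)=f(k)\bigl(w(k+1)-w(k)+w(1)\bigr).
\]

\emph{Step 1: a spectral gap.} Let $K$ have law $p$, and put $\eta(k)=\E[K-k\mid K\ge k]$. The definition of $p$ gives
\[
\eta(1)=1,\qquad\eta(k+1)=\Bigl(1+\frac\lambda{f(k)}\Bigr)\eta(k)-1,\qquad\lambda\eta(k)=\E[f(K)\mid K\ge k].
\]
In particular $\cA\eta=\lambda\eta$. The two monotonicity assumptions give
\begin{equation}\label{eq:eta}
f(k)\le\lambda\eta(k)<\frac{f(k)}k\bigl(k+\eta(k)\bigr),
\end{equation}
where strictness follows from $f(l)/l\to0$.

We show by induction that $\eta(k)\le k$. If $f(k)/k\ge\lambda/2$, the recursion gives $\eta(k+1)\le k+1$. Otherwise $f(k+1)/(k+1)<\lambda/2$, and \eqref{eq:eta} at $k+1$ gives the same conclusion. So \eqref{eq:eta} yields $f(k)/\eta(k)>\lambda/2$ for every $k$. It also yields $\lambda-f(k)/k<f(k)/\eta(k)\le\lambda$. Consequently there is a $\kappa\in(0,\lambda/2)$ with $\inf_kf(k)/\eta(k)\ge\lambda-\kappa$.

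We use the usual Doob transform and Doeblin coupling. The operator $w\mapsto\eta^{-1}(\cA-\lambda)(\eta w)$ generates a Markov chain $I_t$. This chain jumps from $k$ to $1$ at rate $f(k)/\eta(k)$, and from $k$ to $k+1$ at rate $f(k)\eta(k+1)/\eta(k)\le f(k)+\lambda$, so it does not explode. Any two copies can be sent to $1$ together at rate $\lambda-\kappa$. Since $f/\eta$ is bounded, for some constant $b_\infty$,
\[
b(t):=\E\ip f{Y(t)}=e^{\lambda t}\,\E[(f/\eta)(I_t)\mid I_0=1]=b_\infty e^{\lambda t}+O(e^{\kappa t}).
\]

\emph{Step 2: moment bounds.} By subtracting a constant we may assume that $\ip wp=0$. Let $\|w\|=\sup_k|w(k)|/k^q$ be finite, with $q\ge1$. We have
\[
w_t(1)=\E w(\xi(t))+\int_0^tb(t-s)\E w(\xi(s))\,ds,\qquad
w_t(k)=\E_kw(\xi(t))+\int_0^t\E_kf(\xi(s))\,w_{t-s}(1)\,ds.
\]
Here $\int_0^\infty e^{-\lambda s}\E w(\xi(s))\,ds=\ip wp/\lambda=0$, and \eqref{eq:xi} holds for every $c>0$. The first identity gives $|w_t(1)|\le C\|w\|e^{\kappa t}$. The second then gives
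\begin{equation}\label{eq:wt}
\|w_t\|\le C\|w\|e^{\kappa t}.
\end{equation}
The process $s\mapsto\ip{w_{t-s}}{Y(s)}$ is a martingale. Computing its quadratic variation with Lemma~\ref{lem:stat}, we find
\[
\sigma_t^2:=e^{-\lambda t}\sum_kp_k\Var_k\ip w{Y(t)}=\int_0^te^{-\lambda s}\sum_kp_kf(k)\bigl(w_s(k+1)-w_s(k)+w_s(1)\bigr)^2ds.
\]
All moments of $p$ are finite and $2\kappa<\lambda$. So $\sigma_t^2$ increases to a limit $\sigma^2\le C\|w\|^2$. Together with \eqref{eq:wt} this gives $\E\ip w{Y(t)}^2\le C\|w\|^2e^{\lambda t}$.

The same bound holds for $\cA w$, with $q+1$ in place of $q$, because $\ip{\cA w}p=\lambda\ip wp=0$. Apply Doob's inequality to the martingale
\begin{equation}\label{eq:dynkin}
\ip w{Y(t)}-\int_0^t\ip{\cA w}{Y(s)}\,ds.
\end{equation}
For each $R>0$ we obtain
\begin{equation}\label{eq:sup}
\E\sup_{|s-t|\le R}\ip w{Y(s)}^2\le C_R\|w\|^2e^{\lambda t}.
\end{equation}

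\emph{Step 3: the limit.} Fix $L$ and put $m=\lfloor ne^{-\lambda L}\rfloor$, so that $\tau_n-\tau_m\to L$ almost surely. Decompose $S_w(n)$ as
\[
\ip{w_L}{Y(\tau_m)}+\bigl[\ip w{Y(\tau_m+L)}-\ip{w_L}{Y(\tau_m)}\bigr]+\bigl[\ip w{Y(\tau_n)}-\ip w{Y(\tau_m+L)}\bigr].
\]
Given the history up to $\tau_m$, the middle term is a sum of $m$ independent centred cluster contributions. Their variances are polynomially bounded in the degree. By Lemma~\ref{lem:lln} and Lindeberg's theorem, the middle term divided by $\sqrt n$ converges to $N(0,\sigma_L^2)$.

For the last term use \eqref{eq:dynkin}. Between the two stopping times the martingale has predictable quadratic variation $o(n)$ almost surely. By the Cauchy--Schwarz inequality, the bound for $\cA w$ and tightness of $\tau_n-(\log n)/\lambda$, the drift is $|\tau_n-\tau_m-L|^{1/2}O_P(\sqrt n)$. So the last term is $o_P(\sqrt n)$.

Finally $\ip{w_L}p=0$ by Lemma~\ref{lem:stat}, so \eqref{eq:sup} applies to $w_L$. With \eqref{eq:wt} it gives
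\[
\limsup_n\Pb\bigl(|\ip{w_L}{Y(\tau_m)}|>\epsilon\sqrt n\bigr)\le\Pb(|\log W|\ge\lambda R)+C_R\,\epsilon^{-2}\|w\|^2e^{(2\kappa-\lambda)L}.
\]
Let $L\to\infty$ and then $R\to\infty$. We conclude that $S_w(n)/\sqrt n\weak N(0,\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $\theta=\theta_0$, and merge all degrees from $7$ on into one type, so that $Y(t)\in\R^7$. The mean matrix of this process has eigenvectors
\[
\nu(\lambda)=\bigl((1+\lambda)^{-1},\dots,(1+\lambda)^{-6},\lambda^{-1}(1+\lambda)^{-6}\bigr),
\]
where the eigenvalue $\lambda$ solves $(\lambda-1)(\lambda+1)^6=\theta-1$. As $\theta\to\infty$, the roots are
\[
\lambda_j=\theta^{1/7}(e^{2\pi ij/7}+o(1)),\qquad-3\le j\le3,
\]
with $\lambda_0=\malt$. Since $\cos(2\pi/7)>1/2$, for large $\theta$ they are distinct, $z=\lambda_1/\malt$ is nonreal with $\frac12<\re z<1$, and $\re\lambda_j<0$ for $|j|\ge2$.

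Write $Y(t)=\sum_je^{\lambda_jt}W_j(t)\nu(\lambda_j)$. Each $W_j$ is a martingale, and
\[
\E|W_j(t)-W_j(0)|^2\le C\int_0^te^{(\malt-2\re\lambda_j)s}\,ds.
\]
Moreover $W_j(0)\ne0$, because a solution of $\cA w=\lambda w$ with $w(1)=0$ vanishes identically. Thus $W_0$ and $W_1$ converge almost surely and in $L^2$, with $W_0(\infty)=\malt W>0$ and $\E W_1(\infty)\neq0$. For $|j|\ge2$, Doob's inequality and the Borel--Cantelli lemma give $e^{\lambda_jt}W_j(t)=O(e^{(\malt/2+\epsilon)t})$ almost surely, for every $\epsilon>0$.

Since $\sum_kN_{>k}(n)=n-1$, the pseudo score at $\theta$ equals $(\Psi(Y(\tau_n))-1/n)/\theta$, where
\[
\Psi(y)=\frac{\sum_{k\le6}y_k}{\ip fy}-\frac{\sum_{k\le6}y_{>k}}{\ip1y}.
\]
The function $\Psi$ is homogeneous of degree zero. For $\nu=\nu(\lambda_j)$ we have $\ip f\nu=1$, $\ip1\nu=1/\lambda_j$, and $\nu_{>k}=\nu_k/\lambda_j$ for $k\le6$. Also
\[
s_j:=\sum_{k\le6}\nu_k=\frac{\theta-\lambda_j}{(\theta-1)\lambda_j}.
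\]
Hence $\Psi(\nu(\lambda_0))=0$. The derivative of $\Psi$ at $\nu(\lambda_0)$ in the direction $\nu(\lambda_1)$ is $(s_1-s_0)(1-\lambda_0/\lambda_1)$, which is nonzero.

As $e^{\malt\tau_n}\sim n/W$, the pseudo score is almost surely $\re(\zeta'n^{z-1})+o(n^{\re z-1})$. Here $\zeta'$ is nonzero exactly when $W_1(\infty)$ is. The estimator $\tilde\theta_n$ is strongly consistent \citep[Theorem~6.1]{GV21}, and the derivative of the pseudo score converges uniformly to a continuous function equal to $-V_0$ at $\theta_0$. The expansion follows, with $\zeta=\zeta'/V_0$.

Finally, there are subsequences along which $n^{i\operatorname{Im}z}$ tends to $1$ and to $i$. Along at least one of them, $\sqrt n|\tilde\theta_n-\theta_0|\to\infty$ with positive probability.
\end{proof}

\end{document}
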